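\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\epk}{epk}
\DeclareMathOperator{\udr}{udr}
\DeclareMathOperator{\cpk}{cpk}
\DeclareMathOperator{\cdes}{cdes}
\DeclareMathOperator{\st}{st}

\title{A short proof that $(\mathrm{udr},\mathrm{pk},\mathrm{des})$ is shuffle-compatible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gessel and Zhuang conjectured, and Yang and Yan proved, that the numbers of up-down runs, peaks and descents of a permutation are jointly shuffle-compatible. We give a short, self-contained bijective proof. A shuffle of $\pi$ and $\sigma$ is made by inserting blocks of $\sigma$ into gaps of $\pi$, and our bijection just permutes the gaps. The same argument shows that $(\cpk,\cdes)$ is cyclic shuffle-compatible. It also shows that the theorem remains true if one records, in addition, the descents in any fixed numbers of initial and final positions.
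\end{abstract}

\section{Introduction}

A \emph{permutation} of length $n$ is a word $w=w_1\cdots w_n$ of distinct positive integers. Its descent set is $\Des w=\{i<n : w_i>w_{i+1}\}$, and $\des w=|\Des w|$. Its peak number $\pk w$ counts the indices $1<i<n$ with $w_{i-1}<w_i>w_{i+1}$. Its number of up-down runs, $\udr w$, counts the maximal monotone factors of the word $0w$.

For permutations $\pi,\sigma$ with no common letter, let $S(\pi,\sigma)$ be the set of their \emph{shuffles}: the arrangements of all their letters that contain both $\pi$ and $\sigma$ as subsequences. A statistic is \emph{shuffle-compatible} if the multiset of its values on $S(\pi,\sigma)$ depends only on its values at $\pi$ and $\sigma$ and on the lengths of $\pi$ and $\sigma$. The condition is trivial when $\pi$ or $\sigma$ is empty, so all permutations below are nonempty.

\begin{theorem}[Yang and Yan \cite{YY}]\label{main}
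The triple $(\udr,\pk,\des)$ is shuffle-compatible.
\end{theorem}

\paragraph{Previous work.}
Shuffle-compatibility is implicit in Stanley's theory of $P$-partitions \cite{St}. Gessel and Zhuang \cite{GZ} defined it, established it for $(\pk,\des)$ and $(\udr,\des)$ using noncommutative symmetric functions, and conjectured Theorem~\ref{main} \cite[Conjecture~6.7]{GZ}. Baker-Jarvis and Sagan \cite{BS} developed a bijective method, in which one first separates the alphabets of the two permutations and then moves one permutation step by step to a canonical form. They settled the case of $(\udr,\pk)$ and asked for a bijection that also preserves $\des$ \cite[Question~7.1]{BS}.

The proof of Yang and Yan is the only earlier proof of Theorem~\ref{main} that we know, and it follows this method. Their step transfers one unit of length between two monotone runs of $\pi$. The accompanying bijection on shuffles is defined in two cases, and its verification has four. The step is iterated until $\pi$ lies in one of four canonical families, where the shuffle-compatibility of $\Des$ is invoked.

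\paragraph{What is new.}
Lemma~\ref{gaps} below replaces the local steps, their case analysis, their iteration and the canonical families by one explicit bijection. It passes directly between any two permutations with the same length and statistics. The key observation is that distinct peaks never share a gap, so the two gaps beside a peak can be moved as a unit, independently of all other gaps.

The only other ingredient is Lemma~\ref{labels}, which separates the alphabets. It is due to Baker-Jarvis and Sagan, it also underlies \cite{YY}, and we include its short proof. Thus Section~\ref{proof} proves Theorem~\ref{main} without assuming any outside result, not even the shuffle-compatibility of $\Des$. Sorting gaps into types is a familiar device when a single largest letter is inserted; see, for example, \cite[Section~5]{BS} and \cite{PSS}. Here we apply it to all the blocks of a shuffle at once.

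Section~\ref{more} is not needed for Theorem~\ref{main}. It uses the same bijection to reprove the known cyclic analogue (Theorem~\ref{cyclic}) and to prove a generalization of Theorem~\ref{main} that appears to be new (Theorem~\ref{partial}).

\section{The proof}\label{proof}

Pad a permutation $w$ of length $n$ with $w_0=w_{n+1}=0$. For $1\le i\le n$, call the letter $w_i$ a \emph{summit} (or exterior peak) if $w_{i-1}<w_i>w_{i+1}$. Let $\epk w$ be the number of summits. Let $a(w)$ be $1$ if $w_1$ is a summit and $0$ otherwise, and define $b(w)$ in the same way using $w_n$. For $n\ge2$ we have the standard identities
\[
\pk w=\epk w-a(w)-b(w),\qquad \udr w=2\epk w-b(w).
\]
The first is immediate. For the second, $0w0$ has two maximal monotone factors for each summit, and deleting the final $0$ removes one of them exactly when $w_n$ is a summit.

In particular $b(w)$ is the parity of $\udr w$, so $\udr w$ and $\pk w$ determine $b(w)$, $\epk w$ and $a(w)$ in turn. Hence, on permutations of a given length, $(\udr,\pk,\des)$ and
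\[
\st=(\des,\epk,a,b)
\]
determine each other. (In length $1$ both are constant.) It therefore suffices to prove that $\st$ is shuffle-compatible.

Write $\pi<\sigma$ if every letter of $\pi$ is smaller than every letter of $\sigma$.

\begin{lemma}\label{gaps}
Let $\pi,\pi'<\sigma$, where $\pi$ and $\pi'$ have the same length $n$ and $\st\pi=\st\pi'$. Then there is an $\st$-preserving bijection $S(\pi,\sigma)\to S(\pi',\sigma)$.
\end{lemma}

\begin{proof}
\emph{Matching the gaps.} For $0\le i\le n$, \emph{gap} $i$ of $\pi$ is the space between $\pi_i$ and $\pi_{i+1}$ in $0\pi0$. It is a \emph{rise} if $\pi_i<\pi_{i+1}$ and a \emph{fall} otherwise. Put $d=\des\pi$ and $e=\epk\pi$. There are $n-d$ rises and $d+1$ falls, and each gap is of exactly one of four kinds:
\[
\begin{array}{c|cccc}
\text{kind} & \text{rise into a summit} & \text{fall from a summit} & \text{other rise} & \text{other fall}\\ \hline
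\text{number} & e & e & n-d-e & d+1-e
\end{array}
\]
These numbers are the same for $\pi'$. Let $\varphi$ be the bijection of $\{0,\dots,n\}$ that sends the $j$th gap of each kind in $\pi$ to the $j$th gap of that kind in $\pi'$, counting from the left. Then:
\begin{enumerate}
\item[(i)] $\varphi$ maps the falls of $\pi$ onto the falls of $\pi'$;
\item[(ii)] $\varphi$ maps the two gaps beside the $j$th summit of $\pi$ to the two gaps beside the $j$th summit of $\pi'$;
\item[(iii)] $\varphi(0)=0$ and $\varphi(n)=n$.
\end{enumerate}
Here (iii) holds because gap $0$ is the first of its kind, gap $n$ is the last of its kind, and these kinds are determined by $a(\pi)=a(\pi')$ and $b(\pi)=b(\pi')$.

\smallskip
\emph{The bijection.} A shuffle $\tau\in S(\pi,\sigma)$ is the same thing as a set $G$ of gaps together with a factorization $\sigma=B_1\cdots B_r$ into $r=|G|$ nonempty blocks: the blocks are inserted, from left to right, into the gaps of $\pi$ that belong to $G$. Define $\tau'$ by inserting the same blocks $B_1,\dots,B_r$, again from left to right, into the gaps of $\pi'$ that belong to $\varphi(G)$. Since $\varphi$ is a bijection, $\tau\mapsto\tau'$ is a bijection $S(\pi,\sigma)\to S(\pi',\sigma)$.

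\smallskip
\emph{The statistics.} Say that a summit of $\pi$ \emph{survives} if neither gap beside it lies in $G$. A letter of $\pi$ next to a block has a larger neighbour, and any other letter of $\pi$ has the same neighbours in $0\tau0$ as in $0\pi0$. So the letters of $\pi$ that are summits of $\tau$ are exactly the surviving summits. Each block $B_k$ has a smaller letter on both sides in $0\tau0$, just as in $0B_k0$. So the letters of $B_k$ that are summits of $\tau$ are exactly the summits of $B_k$. Counting the falls and the summits of $\tau$, and looking at its first and last letters, we get
\begin{align}
\des\tau+1&=\#\{\text{falls of $\pi$ not in $G$}\}+\sum_{k}(\des B_k+1),\label{e:des}\\
\epk\tau&=\#\{\text{surviving summits of $\pi$}\}+\sum_{k}\epk B_k,\label{e:epk}\\
a(\tau)&=\begin{cases}a(B_1)&\text{if }0\in G,\\ a(\pi)\cdot[\text{the first summit of $\pi$ survives}]&\text{if }0\notin G,\end{cases}\notag\\
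b(\tau)&=\begin{cases}b(B_r)&\text{if }n\in G,\\ b(\pi)\cdot[\text{the last summit of $\pi$ survives}]&\text{if }n\notin G,\end{cases}\notag
\end{align}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. By (i)--(iii), none of the four right-hand sides changes when $(\pi,G)$ is replaced by $(\pi',\varphi(G))$. Hence $\st\tau=\st\tau'$.
\end{proof}

The next lemma and the way it is used are taken from \cite[Section~3]{BS}.

\begin{lemma}\label{labels}
The multiset of descent sets of the shuffles of $\pi$ and $\sigma$ depends only on the relative order of the letters within $\pi$ and within $\sigma$.
\end{lemma}

\begin{proof}
We may assume that the letters of $\pi$ and $\sigma$ together are $1,\dots,N$. Unless $\pi<\sigma$, there is a letter $k$ of $\sigma$ with $k+1$ in $\pi$. Exchanging these two letters gives a pair $\tilde\pi,\tilde\sigma$ with the same relative orders as $\pi,\sigma$.

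For a permutation $\tau$ of $1,\dots,N$, let $T(\tau)=\tau$ if $k$ and $k+1$ are adjacent in $\tau$, and otherwise let $T(\tau)$ be $\tau$ with $k$ and $k+1$ exchanged. Then $T$ is an involution that preserves descent sets. It maps $S(\pi,\sigma)$ into $S(\tilde\pi,\tilde\sigma)$. Indeed, exchanging $k$ and $k+1$ always produces a shuffle of $\tilde\pi$ and $\tilde\sigma$. If they are adjacent, exchanging them back produces another such shuffle, because they belong to different words. In the same way $T$ maps $S(\tilde\pi,\tilde\sigma)$ into $S(\pi,\sigma)$, so it is a bijection between the two sets.

Each exchange lowers the sum of the letters of $\pi$. So we eventually reach the unique pair on $1,\dots,N$ that has the given relative orders and satisfies $\pi<\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M(\pi,\sigma)$ be the multiset of values of $\st$ on $S(\pi,\sigma)$. Clearly $M(\pi,\sigma)=M(\sigma,\pi)$. Since $\st$ is determined by the length and the descent set, Lemma~\ref{labels} shows that $M$ depends only on the relative orders of its two arguments. We may thus regard $M$ as defined on all pairs of permutations, and compute it with the letters of the second argument as large as we please. By Lemma~\ref{gaps}, $M$ is then unchanged when its first argument is replaced by one with the same length and the same value of $\st$. So if $\pi',\sigma'$ have the same lengths and values of $\st$ as $\pi,\sigma$ respectively, then
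\[
M(\pi,\sigma)=M(\pi',\sigma)=M(\sigma,\pi')=M(\sigma',\pi')=M(\pi',\sigma').\qedhere
\]
\end{proof}

\begin{example}
In Lemma~\ref{gaps}, take $\pi=12435$, $\pi'=13245$ and $\sigma=8697$. Write $R$ and $F$ for rises and falls, starred when they lie beside a summit:
\[
\begin{array}{c|llllll}
\text{gap }i&0&1&2&3&4&5\\ \hline
\text{kind in }\pi&R&R&R^*&F^*&R^*&F^*\\
\text{kind in }\pi'&R&R^*&F^*&R&R^*&F^*\\
\varphi(i)&0&3&1&2&4&5
\end{array}
\]
The shuffle $\tau=1\,\mathbf{8}\,24\,\mathbf{697}\,35$ has $G=\{1,3\}$. So $\varphi(G)=\{2,3\}$ and $\tau'=13\,\mathbf{8}\,2\,\mathbf{697}\,45$. Both have $(\udr,\pk,\des)=(5,2,3)$. Note that the blocks keep their order, although $\varphi$ reverses the order of the two occupied gaps.
\end{example}

\section{Two further uses of the bijection}\label{more}

\subsection*{Cyclic permutations}

A \emph{cyclic permutation} is an arrangement of distinct positive integers around an oriented circle. The statistic $\cdes$ counts the letters larger than their successor, and $\cpk$ counts the letters larger than both neighbours. A \emph{cyclic shuffle} of two disjoint cyclic permutations is a cyclic permutation of all their letters that induces both given cyclic orders. \emph{Cyclic shuffle-compatibility} \cite{D+} is defined as before, using cyclic shuffles. The following result is proved in the arXiv version of \cite{YY}, and algebraically by Liang, Sagan and Zhuang \cite{LSZ}.

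\begin{theorem}\label{cyclic}
The pair $(\cpk,\cdes)$ is cyclic shuffle-compatible.
\end{theorem}

\begin{proof}
Read ``adjacent'' as ``adjacent on the circle'' in the proof of Lemma~\ref{labels}, as in \cite{D+}. Then $T$ preserves the outcome of every comparison between neighbours, so it preserves $(\cpk,\cdes)$, and the rest of that proof is unchanged. As in the proof of Theorem~\ref{main}, it remains to prove the analogue of Lemma~\ref{gaps}.

Let $\pi,\pi'<\sigma$ be cyclic permutations, where $\pi$ and $\pi'$ both have length $n$ and $(\cpk,\cdes)=(e,d)$. If $n=1$, just replace the letter of $\pi$ by that of $\pi'$. If $n\ge2$, let ``summit'' mean a letter larger than both neighbours. In both $\pi$ and $\pi'$, the four kinds of gap occur $e$, $e$, $n-d-e$ and $d-e$ times. Number the summits of each in any way. Matching the gaps beside corresponding summits, then the other rises, and then the other falls gives a bijection $\varphi$ satisfying (i) and (ii).

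Fix a starting letter in each of $\pi$ and $\pi'$. Read from the starting letter, a cyclic shuffle $\tau$ is the same thing as a set $G$ of gaps together with a factorization $B_1\cdots B_{|G|}$, into nonempty blocks, of one of the linear readings of $\sigma$. The numbers $\cdes\tau$ and $\cpk\tau$ equal the right-hand sides of \eqref{e:des} and \eqref{e:epk}, for the same reasons as before. So replacing $(\pi,G)$ by $(\pi',\varphi(G))$ is a bijection that preserves both.
\end{proof}

\subsection*{Recording descents near the ends}

For a permutation $w$ of length $n$, put
\[
\Des_{p,q}w=\Des w\cap\bigl(\{1,\dots,p\}\cup\{n-q,\dots,n-1\}\bigr).
\]
Gessel and Zhuang showed that these \emph{partial descent sets} are shuffle-compatible \cite[Section~2]{GZ}. We show that they can be adjoined to the triple. The case $p=q=1$ is equivalent to Theorem~\ref{main}, since $a$, $b$ and the length determine $\Des_{1,1}$.

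\begin{theorem}\label{partial}
For all $p,q\ge1$, the statistic $(\udr,\pk,\des,\Des_{p,q})$ is shuffle-compatible.
\end{theorem}

\begin{proof}
This statistic is determined by the length and the descent set. As in the proof of Theorem~\ref{main}, it therefore suffices to show that the bijection $\tau\mapsto\tau'$ of Lemma~\ref{gaps} preserves $\Des_{p,q}$ whenever $\Des_{p,q}\pi=\Des_{p,q}\pi'$.

If $\max(p,q)\ge n$, then $\Des\pi=\Des\pi'$, so $\varphi$ is the identity and $\Des\tau=\Des\tau'$. Assume now that $p,q<n$. Each of the gaps $0,\dots,p$ has the same direction (rise or fall) in $\pi$ as in $\pi'$. The kind of a rise is decided by the direction of the next gap, and the kind of a fall by the direction of the previous gap. So the gaps $0,\dots,p-1$ have the same kinds in $\pi$ and $\pi'$, and so does gap $p$ if it is a fall. Hence $\varphi$ fixes these gaps.

It follows that the prefix of $\tau$ ending at $\pi_p$ and the prefix of $\tau'$ ending at $\pi'_p$ have the same length, which is at least $p$, and the same descent set. Moreover, $\pi_p$ is followed in $\tau$ by a smaller letter exactly when gap $p$ is a fall not in $G$, and this condition is the same for $(\pi',\varphi(G))$. Thus $\Des\tau$ and $\Des\tau'$ agree on $\{1,\dots,p\}$.

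Counting the gaps of each kind from the right gives the same $\varphi$, so the bijection commutes with reversing all words. The same argument applied to the reversed words handles the last $q$ positions.
\end{proof}

\end{document}
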